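# Poisson statistics for folded spectra of matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the points $e^{it\lambda_1},\dots,e^{it\lambda_N}$, where the $\lambda_j$ are the eigenvalues of a random matrix and $t=t(N)\to\infty$ at an arbitrary speed. Their local statistics are shown to be Poisson for $\beta$-ensembles with any $\beta>0$ and a $\mathcal C^2$ potential, for circular $\beta$-ensembles, and for Wigner matrices with smooth entries. For arbitrary Wigner matrices we obtain the same limit when $t\le N^{1/500}$. These results follow from a characterization of the deterministic sets on which the spectrum is close to a Poisson process in total variation.

## 1. Introduction

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of a Wigner matrix $H$, or the particles of a $\beta$-ensemble, with density proportional to
$$|\Delta(\lambda)|^\beta e^{-\frac{\beta N}{2}\sum_iV(\lambda_i)},\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).\tag{1}$$
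To *fold* the spectrum is to multiply it by $t$ and reduce it modulo $2\pi$. This gives the eigenphases of $e^{itH}$. For a unitary matrix $U$ and an integer $t$, it gives those of $U^t$. Folding superposes distant parts of the spectrum, so it is expected to destroy level repulsion. The effect appears in numerical work on periodically driven quantum systems [8, 21].

The known theorems rest on exact algebraic structure. For a Haar unitary matrix, Rains [19, 20] showed that the spectrum of $U^t$ is a superposition of $t$ independent Haar spectra. A Poisson limit follows when $t\to\infty$, and Irfan [15] recently found the leading term of the error. Rains also treated the other classical compact groups. Dubach [9] extended the decomposition to radial determinantal ensembles and to the square of the GUE. For even $\beta$ one has exact results once $t$ exceeds a multiple of $N$, because the density is then a polynomial in the angles [9, 14]. Tensor products of two Haar unitary matrices have Poisson statistics too [24, 25], by a determinantal computation. We know of no corresponding result for general $\beta$ or for Wigner matrices.

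Poisson limits for $\beta$-ensembles are also known when $\beta\to0$; see Killip and Stoiciu [17] and Benaych-Georges and Péché [5]. There the interaction itself becomes weak. At fixed $\beta$, the decay of correlations of the limiting $\mathrm{Sine}_\beta$ process has been studied by Dumaz and Malvy [10] and by Assiotis [2], and its correlation functions by Assiotis and Najnudel [3]. Folding requires estimates at finite $N$. They must hold at all distances up to the macroscopic one, and in windows much shorter than the level spacing.

In this article we prove the Poisson limit for every fixed $\beta>0$ and every speed $t\to\infty$. We use the approach of [5], in which the correlation functions are bounded uniformly and shown to converge pointwise. The bound comes from a one-dimensional form of Thoma's isotropic averaging [23]. The convergence comes from a Mermin–Wagner deformation, in the two-sided form of Fröhlich and Pfister [13]. We apply this deformation with $k$ particles held at prescribed positions. Both steps need only an upper bound on the Hessian of the potential, which is why they apply to Wigner matrices.

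**Notation.** We write $u\ll v$ for $u/v\to0$, $|S|$ for Lebesgue measure, and $f[x,y]=\frac{f(x)-f(y)}{x-y}$, with $f[x,x]=f'(x)$. Set
$$\kappa_\eta(y)=\frac{\eta}{\pi(y^2+\eta^2)},\qquad s(z)=\frac1N\sum_i\frac1{\lambda_i-z},$$
so that $\frac1\pi\Im s(x+i\eta)=\frac1N\sum_j\kappa_\eta(\lambda_j-x)$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. Constants $C$, $C_k$ do not depend on $N$ and may change from line to line.

## 2. Statement of results

### 2.1. Presentation of the model

Fix $\beta>0$ and consider a probability density on $\mathbb R^N$ of the form
$$p(\lambda)=\frac1{Z_N}|\Delta(\lambda)|^\beta e^{-\frac{\beta N}2W_N(\lambda)}.$$
We use the following hypotheses. In the last one, $J$ is a compact interval and $\varrho\ge0$ is a continuous function on $J$.

* **(H1)** $W_N$ is symmetric, of class $\mathcal C^2$, and $\operatorname{Hess}W_N\le K\,\mathrm{Id}$, where $1\le K=K(N)\ll N$.
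* **(H2)** There is a constant $A$ such that $\Im s(x+i/K)\le A$ w.o.p., uniformly in $x\in\mathbb R$.
* **(H3)** For every sequence $E_N\to E$ in $J$,
$$\lim_{L\to\infty}\limsup_{N\to\infty}\mathbb E\Big|\tfrac1\pi\Im s(E_N+iL/N)-\varrho(E)\Big|=0.$$

Hypothesis (H2) is automatic when $K$ is bounded. The normalized correlation functions are $\rho_0=1$ and
$$\rho_k(x)=c_{N,k}\int_{\mathbb R^{N-k}}p(x,\lambda)\,d\lambda,\qquad c_{N,k}=\frac{N!}{N^k(N-k)!},\qquad x\in\mathbb R^k.$$

### 2.2. Correlation functions and thin sets

**Proposition 2.1** (Bounds and factorization). *Assume (H1) and (H2).*

*a) There is a constant $C$ such that for each fixed $k$, uniformly on $\mathbb R^k$,*
$$\rho_k(x)\le C^k\prod_{i<j}\min(1,N|x_i-x_j|)^\beta+o(1).$$

*b) Assume also (H3). Let $x^N\in J^k$ tend to $(E_1,\dots,E_k)$, with $N|x^N_i-x^N_j|\to\infty$ for $i\ne j$. Then $\rho_k(x^N)\to\prod_i\varrho(E_i)$.*

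**Theorem 2.2** (Poisson limit on thin sets). *Assume (H1)–(H3). Let $S_N\subset J$ be Borel sets with $N|S_N|$ bounded, and put*
$$\omega_N=\sup_x N\,\big|S_N\cap[x,x+1/N]\big|.$$
*Let $\xi_N=\sum_{\lambda_i\in S_N}\delta_{\lambda_i}$, and let $\Pi_N$ be a Poisson process with intensity $N\varrho\,\mathbf 1_{S_N}dx$. If $\omega_N\to0$, then*
$$d_{TV}(\xi_N,\Pi_N)\longrightarrow0.$$
*If $\varrho>0$ on $J$, the condition $\omega_N\to0$ is also necessary.*

### 2.3. Folded spectra

We consider three families of models.

* The *$\beta$-ensembles* (1), with $V\in\mathcal C^2(\mathbb R)$ and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. The support of the equilibrium measure is arbitrary.
* The *circular $\beta$-ensemble* C$\beta$E$_N$. Its angles $\lambda_j\in[-\pi,\pi]$ have density proportional to $\prod_{j<l}|e^{i\lambda_j}-e^{i\lambda_l}|^\beta$.
* Real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) *Wigner matrices*.

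The *coordinates* of a Wigner matrix are the $\sqrt NH_{ii}$ together with, for $i<j$, the $\sqrt NH_{ij}$ in the real case, or the $\sqrt{2N}\Re H_{ij}$ and $\sqrt{2N}\Im H_{ij}$ in the complex case. They are independent and centered, and each of their moments is bounded uniformly. The off-diagonal ones have variance $1$, and the diagonal ones have a fixed positive variance.

We call $H$ *smooth* if, for some $\varepsilon>0$, each coordinate has a density $e^{-U}$ with $U\in\mathcal C^2(\mathbb R)$ and $U''\le N^{1-\varepsilon}$. The GOE, the GUE and matrices with logistic entries are examples.

**Proposition 2.3** (Examples). *a) The spectrum of a smooth Wigner matrix satisfies (H1)–(H3) for every compact interval $J\subset(-2,2)$, with $\varrho$ the semicircle density.*

*b) A $\beta$-ensemble is within $o(1)$, in total variation, of a law satisfying (H1)–(H3) for every $J$. Here $\varrho$ is the density of the equilibrium measure.*

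*c) The image of C$\beta$E$_N$ under $\lambda\mapsto\tan(\lambda/2)$ satisfies (H1)–(H3) for every $J$, with $\varrho=\kappa_1$.*

The folded spectrum, seen from an angle $\theta$ at the scale of its mean spacing, is
$$\Xi_N^\theta=\sum_{i=1}^N\sum_{j\in\mathbb Z}\delta_{N(t\lambda_i-\theta-2\pi j)/2\pi}.$$
Let $g_1,\dots,g_N$ be the angular gaps between consecutive points $e^{it\lambda_i}$, multiplied by $N/2\pi$.

**Theorem 2.4** (Poisson limit for folded spectra). *Consider a $\beta$-ensemble, a circular $\beta$-ensemble or a smooth Wigner matrix, and let $t=t(N)\to\infty$.*

*a) For distinct $\theta_1,\dots,\theta_r\in[0,2\pi)$, the processes $\Xi_N^{\theta_1},\dots,\Xi_N^{\theta_r}$ converge jointly in distribution to independent Poisson processes of intensity $1$.*

*b) For every $u>0$, $\frac1N\#\{i:g_i>u\}\to e^{-u}$ in probability.*

*Conversely, for C$\beta$E$_N$ and positive integers $t(N)$, the convergence in a) forces $t(N)\to\infty$.*

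The next statement extends the two-factor results of [24, 25], which concern $\beta=\beta'=2$.

**Corollary 2.5** (Tensor products). *Let $(\lambda_i)$ and $(\varphi_j)$ be independent samples of C$\beta$E$_N$ and C$\beta'$E$_M$, where $\beta,\beta'>0$ and $M=M(N)\to\infty$. Then $\sum_{i,j}\sum_{n\in\mathbb Z}\delta_{NM(\lambda_i+\varphi_j-2\pi n)/2\pi}$ converges in distribution to a Poisson process of intensity $1$.*

### 2.4. Case where the entries have no density

**Theorem 2.6.** *Statements a) and b) of Theorem 2.4 hold for every Wigner matrix, provided that $1\ll t\le N^{1/500}$.*

**Remark 2.7.** Some upper bound on $t$ is needed here. With $\pm1$ coordinates there are finitely many possible eigenvalues for each $N$. By Dirichlet's approximation theorem, there are arbitrarily large $t$ for which $\|e^{itH}-\mathrm{Id}\|\le N^{-2}$ surely. We do not determine the optimal range of $t$.

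## 3. Proof of Proposition 2.1

### 3.1. Uniform upper bound on the correlation functions

**Lemma 3.1** (Mean value inequality). *For $0<\eta\le a$ there is a symmetric probability measure $\nu$ on $[-a,a]$, with density at most $3\kappa_\eta$, such that $\int y^2d\nu\le\eta a$ and*
$$\int\log|u+y|\,d\nu(y)\ \ge\ \log|u+i\eta|-\frac{C\eta a}{u^2+a^2}\qquad(u\in\mathbb R).$$
*The constant $C$ is absolute.*

*Proof.* By scaling we may take $a=1$. Let $m=\int_{|y|>1}\kappa_\eta\le2\eta/\pi$, and give $\nu$ the density $\kappa_\eta+m/2$ on $[-1,1]$. The bounds on the density and on the second moment are immediate.

Recall that $\int\log|u+y|\kappa_\eta(y)dy=\log|u+i\eta|$. For $|u|\le2$, this gives
$$\int\log|u+y|\,d\nu-\log|u+i\eta|=\frac m2\int_{-1}^1\log|u+y|\,dy-\int_{|y|>1}\log|u+y|\,\kappa_\eta(y)\,dy\ge-C\eta.$$
For $|u|>2$, symmetry gives
$$\int\log|u+y|\,d\nu=\log|u|+\frac12\int\log(1-y^2/u^2)\,d\nu\ge\log|u|-\eta/u^2,$$
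while $\log|u+i\eta|\le\log|u|+\eta^2/(2u^2)$. ∎

Take $a=1/K$, $x\in\mathbb R$ and $\mu\in\mathbb R^{N-1}$. Since $\nu$ is symmetric, (H1) gives
$$\int W_N(x+y,\mu)\,d\nu(y)\le W_N(x,\mu)+\eta/2.$$
Apply Jensen's inequality to $\int p(x+y,\mu)\,d\nu(y)$ and use the lemma. For $\eta\le 1/K$ we obtain
$$p(x,\mu)\le3e^{CN\eta(1+\Sigma)}\prod_j\left(\frac{|x-\mu_j|}{|x+i\eta-\mu_j|}\right)^\beta\int p(y,\mu)\,\kappa_\eta(y-x)\,dy,\tag{2}$$
where
$$\Sigma=\frac1N\sum_j\frac a{(x-\mu_j)^2+a^2}\le K.$$
The choice $\eta=1/(NK)$ yields the crude bound
$$p(x,\mu)\le CNK\int p(y,\mu)\,dy.\tag{3}$$

We now prove a). Write $x=(x_1,x')\in\mathbb R^k$ and $\lambda=(\lambda_{k+1},\dots,\lambda_N)$. Let $\mathcal B$ be the set of $\lambda$ for which
$$\frac1N\sum_{j>k}\frac a{(x_1-\lambda_j)^2+a^2}>A.$$
Apply (3) to each of the first $k$ variables. The contribution of $\mathcal B$ to $\rho_k(x)$ is then at most $(CNK)^k\,\mathbb P(\Im s(x_1+i/K)>A)$. By (H2), this is $o(1)$ uniformly in $x$.

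For $\lambda\notin\mathcal B$, apply (2) to the variable $x_1$ with $\eta=1/N$. As soon as $kK\le N$, we have $\Sigma\le A+1$. Put
$$w(u)=\frac{\eta^2}{(u-x_1)^2+\eta^2},\qquad\gamma=\prod_{i=2}^k\min(1,N|x_1-x_i|)^\beta.$$
Then $\kappa_\eta(u-x_1)=Nw(u)/\pi$, and $|x_1-u|^2/|x_1+i\eta-u|^2=1-w(u)\le e^{-w(u)}$. Call the integration variable $\lambda_k$ and set $n=\sum_{j\ge k}w(\lambda_j)$. Since $w\le1$, we get
$$p(x,\lambda)\le C\gamma N\int p(x',\lambda_k,\lambda)\,w(\lambda_k)\,e^{-\beta n/2}\,d\lambda_k.$$

Now integrate over $\lambda$. By symmetry, $w(\lambda_k)$ may be replaced by $n/(N-k+1)$. The function $ne^{-\beta n/2}$ is bounded, and $c_{N,k}N/(N-k+1)=c_{N,k-1}$. Hence
$$\rho_k(x)\le C\gamma\,\rho_{k-1}(x')+o(1),$$
with $C$ independent of $k$. Part a) follows by induction.

We record a consequence. For $L\ge1$ and $x\in\mathbb R^k$, let
$$Y_i=\tfrac1\pi\Im s(x_i+iL/N)=\sum_j\kappa_L(N(\lambda_j-x_i)).$$
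Expand $\prod_iY_i$ and group the terms according to which indices $j$ coincide. Each coincidence costs a factor $\|\kappa_L\|_\infty\le1/L$. Thus, for $N$ large and uniformly in $x$,
$$\mathbb E\prod_{i=1}^kY_i=\int\rho_k(x+v/N)\prod_i\kappa_L(v_i)\,dv+O_k(1/L).\tag{4}$$
In particular, all moments of the $Y_i$ are bounded.

### 3.2. Preliminary estimates

For a real Lipschitz function $\psi$, define
$$X_\psi=\beta\sum_{i<j}\psi[\lambda_i,\lambda_j]+\sum_i\psi'(\lambda_i)-\frac{\beta N}2\sum_i\psi(\lambda_i)\,\partial_iW_N(\lambda),$$
$$Q_\psi=\beta\sum_{i<j}\psi[\lambda_i,\lambda_j]^2+\sum_i\psi'(\lambda_i)^2+\frac{\beta NK}4\sum_i\psi(\lambda_i)^2.$$

**Lemma 3.2** (Two-sided transport). *Let $|\tau|\,\|\psi'\|_\infty\le1/2$, and let $T_\pm=\mathrm{id}\pm\tau\psi$ act on each coordinate. If the $\lambda_i$ are distinct points of differentiability of $\psi$, then*
$$\frac12\sum_\pm p(T_\pm\lambda)\prod_iT_\pm'(\lambda_i)\ \ge\ p(\lambda)\cosh(\tau X_\psi)\,e^{-\tau^2Q_\psi}.\tag{5}$$
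*Moreover, $\mathbb EX_\psi^2\le2\,\mathbb EQ_\psi$.*

*Proof.* Use $\log(1+u)\ge u-u^2$, valid for $|u|\le1/2$, on the Vandermonde factors and on the Jacobian. Use (H1) on the potential. This gives
$$p(T_\pm\lambda)\prod_i T_\pm'(\lambda_i)\ge p(\lambda)\,e^{\pm\tau X_\psi-\tau^2Q_\psi},$$
and hence (5).

The left side of (5) has integral $1$, because $T_\pm$ are increasing bi-Lipschitz bijections. As $\cosh u\ge1+u^2/2$, we find
$$\mathbb E\big[X_\psi^2e^{-\tau^2Q_\psi}\big]\le2\tau^{-2}\,\mathbb E\big[1-e^{-\tau^2Q_\psi}\big]\le2\,\mathbb EQ_\psi.$$
Let $\tau\to0$. ∎

**Lemma 3.3** (Local flatness). *Assume (H1) and (H2). Let $x^N\in\mathbb R^k$ satisfy $N|x_i^N-x_j^N|\to\infty$ for $i\ne j$. Then $\rho_k(x^N+v/N)-\rho_k(x^N)\to0$ for every fixed $v\in\mathbb R^k$.*

*Proof.* The shifted sequence satisfies the same assumption. So it suffices to treat $v=\tau e_1$, and to show that the upper limit of the difference is at most $0$.

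Fix a large $R$. Let $\phi$ be the continuous function that equals $1$ up to $\frac12\log R$, equals $0$ from $\log R$ on, and is affine in between. Put $\chi(y)=\phi(\log|y|)$. Its Lipschitz constant is $\ell=2/(\sqrt R\log R)$, and $\int\phi'^2=2/\log R$. We have
$$\int\chi'^2\le2\ell,\qquad\int\chi^2\le2R,\qquad\sup_y\int\chi[y,y']^2dy'\le\int\min(\ell^2,u^{-2})\,du=4\ell.$$
Using $|y-y'|\ge\big||y|-|y'|\big|$ and logarithmic coordinates, we also have
$$\iint\chi[y,y']^2\,dy\,dy'\le\iint\frac{(\phi(u+h)-\phi(u))^2}{\sinh^2(h/2)}\,du\,dh\le\frac2{\log R}\int\frac{h^2\,dh}{\sinh^2(h/2)}=\frac C{\log R}.$$

Let $x\in\mathbb R^k$ have distinct coordinates, with $N|x_1-x_j|>R$ for $j\ge2$. Take
$$\psi(\lambda)=N^{-1}\chi(N(\lambda-x_1)).$$
For $R$ large, $|\tau|\ell\le1/2$. The maps $T_\pm$ send $x_1$ to $x_1\pm\tau/N$, fix $x_2,\dots,x_k$, and have derivative $1$ at all these points.

Apply (5) at $(x,\lambda)$ and integrate over $\lambda\in\mathbb R^{N-k}$. The right side of (5) is at least $p\,(1-\tau^2Q_\psi)$, so
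$$\rho_k(x+\tau e_1/N)+\rho_k(x-\tau e_1/N)-2\rho_k(x)\ge-2\tau^2c_{N,k}\int p(x,\lambda)\,Q_\psi(x,\lambda)\,d\lambda.$$
Each term of $Q_\psi$ involves zero, one or two of the free variables $\lambda_j$. These terms are integrated against $\rho_k$, $\rho_{k+1}$ and $\rho_{k+2}$ respectively, and those functions are bounded by part a). In the variable $y=N(\lambda-x_1)$, the three groups contribute at most
$$C_k(\ell^2+K/N),\qquad C_k(\ell+KR/N),\qquad C_k/\log R.$$
The second difference above is therefore at least $-\delta$, where $\delta=C_k\tau^2(1/\log R+KR/N)$.

Fix an integer $q$ and set
$$d_j=\rho_k(x^N+(j+1)\tau e_1/N)-\rho_k(x^N+j\tau e_1/N).$$
For $N$ large, the previous bound gives $d_j\ge d_0-j\delta$ for $0\le j<q$. Summing over $j$ and using $0\le\rho_k\le C_k$, we get $d_0\le C_k/q+q\delta$. Let $N\to\infty$, then $R\to\infty$, then $q\to\infty$. ∎

### 3.3. Convergence of the correlation functions

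Fix $L\geq1$ and take $x=x^N$ in (4). By Lemma 3.3, part a) and dominated convergence,
$$\limsup_{N\to\infty}\Big|\rho_k(x^N)-\mathbb E\prod_iY_i\Big|\le C_k/L.$$
By (H3), the moment bounds and Hölder's inequality,
$$\lim_{L\to\infty}\limsup_{N\to\infty}\Big|\mathbb E\prod_iY_i-\prod_i\varrho(E_i)\Big|=0.$$
This proves b).

## 4. Proof of Theorem 2.2

### 4.1. Sufficiency

Let $\Lambda=\sup_NN|S_N|$, and fix $k$. Let $\varepsilon_N(R)$ be the supremum of $|\rho_k-\varrho^{\otimes k}|$ over the points of $J^k$ with $N|x_i-x_j|\ge R$ for all $i\ne j$. By Proposition 2.1 b) and the compactness of $J$,
$$\lim_{R\to\infty}\limsup_{N\to\infty}\varepsilon_N(R)=0.$$
The remaining points of $S_N^k$ form a set of measure at most $N^{-k}k^2(2R+1)\omega_N\Lambda^{k-1}$. With Proposition 2.1 a), we obtain
$$N^k\int_{S_N^k}|\rho_k-\varrho^{\otimes k}|\le\Lambda^k\varepsilon_N(R)+C_k(2R+1)\,\omega_N.$$
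The left side thus tends to $0$, and Proposition 8.1 concludes.

### 4.2. Necessity

Suppose that $\omega_N>\omega>0$ along a subsequence, and fix an integer $q$. Cut a suitable interval of length $1/N$ into $q$ equal parts. This produces a set $A_N\subset S_N$ of diameter at most $1/(qN)$, with $N|A_N|=\omega/q$.

Proposition 2.1 a) gives
$$\mathbb P(\xi_N(A_N)\ge2)\le(Cq^{-\beta}+o(1))\,(\omega/q)^2.$$
On the other hand, $\mathbb P(\Pi_N(A_N)\ge2)\ge c\,(\omega/q)^2$, where $c>0$ depends only on $\min_J\varrho$. For $q$ large, the two probabilities stay a positive distance apart.

## 5. Proof of Proposition 2.3

### 5.1. Wigner matrices

After multiplication by a factor $1+O(1/N)$, $H$ is a generalized Wigner matrix in the sense of [6, 11]. Let $G(z)=(H-z)^{-1}$. We use two published results, neither of which requires smoothness.

* **(W1) Local law** [11]. For each $\varepsilon>0$, w.o.p. we have $\|H\|\le2+\varepsilon$, and $\max_{j,l}|G_{jl}(x+i\eta)|\le2$ for all $x\in\mathbb R$ and $\eta\ge N^{-1+\varepsilon}$. The probability bounds depend on the laws of the coordinates only through their variances and moment bounds.
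* **(W2) Fixed energy universality** [6, Th. 2.2]. Let $\varrho$ be the semicircle density. Tested against continuous compactly supported functions of $v$, the function $\varrho(E)^{-k}\rho_k(E+v/(N\varrho(E)))$ converges to the $k$-point function of the GOE or GUE bulk process. The convergence is uniform for $E$ in compact subsets of $(-2,2)$.

Suppose that $H$ is smooth, and write its density as $e^{-\mathcal U}$. The second derivative of $\mathcal U$ in a direction $X$ is at most $N^{2-\varepsilon}\operatorname{Tr}X^2$. By Weyl's integration formula, $e^{-\beta NW_N(\lambda)/2}$ is proportional to
$$\int e^{-\mathcal U(O\operatorname{diag}(\lambda)O^*)}\,dO,$$
where $dO$ is the Haar measure of the orthogonal or unitary group.

After multiplication by $e^{N^{2-\varepsilon}|\lambda|^2/2}$, the integrand is log-convex in $\lambda$. A mixture of log-convex functions is log-convex. Hence (H1) holds with $K=2N^{1-\varepsilon}$, and (H2) follows from (W1).

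Let $Y=\frac1\pi\Im s(E_N+iL/N)$. We apply (W2) with $k=1,2$, and control the tails of $\kappa_L$ by Proposition 2.1 a). This gives $\mathbb EY\to\varrho(E)$ and
$$\operatorname{Var}Y\to\varrho(E)\int\kappa_L^2+\varrho(E)^2\iint\kappa_L(u)\kappa_L(v)\big(\mathsf r(\varrho(E)(u-v))-1\big)\,du\,dv.$$
Here $\mathsf r$ is the pair correlation of the GOE or GUE bulk process. It is bounded and tends to $1$ at infinity. The limiting variance therefore vanishes as $L\to\infty$, which proves (H3).

### 5.2. Potentials with bounded second derivative

The next lemma is a loop equation argument, in the manner of Johansson [16] and of Bourgade, Mody and Pain [7].

**Lemma 5.1.** *Let $W_N=b_N\sum_iV(\lambda_i)$, where $b_N\to1$ and $V\in\mathcal C^2$ has a bounded second derivative. Suppose that $L_N=\frac1N\sum_i\delta_{\lambda_i}$ converges weakly, in probability, to a deterministic probability measure $\mu$. Then $\mu$ has a continuous density $\varrho$, and (H1)–(H3) hold for every $J$.*

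*Proof.* (H1) and (H2) hold with a constant $K$. Define the continuous functions
$$h(E)=\int V'[y,E]\,d\mu(y),\qquad\varrho(E)=\frac1\pi\sqrt{\big(h(E)-V'(E)^2/4\big)_+}.$$
Fix $L\ge1$. Let $\eta=L/N$, $z=E_N+i\eta$ and $\psi(y)=\eta^2/(y-z)$. A direct computation gives
$$X_{\Re\psi}+iX_{\Im\psi}=-\frac{\beta L^2}2P+\Big(1-\frac\beta2\Big)\sum_i\psi'(\lambda_i),\qquad P=s(z)^2+\frac{b_N}N\sum_i\frac{V'(\lambda_i)}{\lambda_i-z}.$$

Put $n=\sum_i|\psi'(\lambda_i)|=L\,\Im s(z)$. Both $Q_{\Re\psi}$ and $Q_{\Im\psi}$ are at most $C(n^2+n+N\eta^2n)$. By (4), their expectations are at most $CL^2$ for $N$ large. Lemma 3.2 then gives $\mathbb E|P|\le C/L$.

Next, with $v_N=b_NV'(E_N)$, write
$$P=\big(s(z)+v_N/2\big)^2+h_N-v_N^2/4,\qquad h_N=b_N\int V'[y,E_N]\,\frac{y-E_N}{y-z}\,dL_N(y).$$
The function $V'[\cdot,\cdot]$ is bounded and continuous, and
$$\int\Big|\frac{y-E_N}{y-z}-1\Big|\,dL_N\le(\eta\,\Im s(z))^{1/2}.$$
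Hence $h_N\to h(E)$ in $L^1$.

The function $\Phi(\zeta)=(|\zeta|-\Re\zeta)/2$ is $1$-Lipschitz and satisfies $\Phi(u^2)=(\Im u)^2$. Thus
$$(\Im s(z))^2=\Phi(P-h_N+v_N^2/4),\qquad\pi^2\varrho(E)^2=\Phi(-h(E)+V'(E)^2/4).$$
It follows that $\limsup_N\mathbb E|(\Im s(z))^2-\pi^2\varrho(E)^2|\le C/L$, which implies (H3).

Finally, Proposition 2.1 b) with $k=1$ shows that $\rho_1\to\varrho$ locally uniformly. Since $\rho_1\,dx\to\mu$, the function $\varrho$ is the density of $\mu$. ∎

### 5.3. General and circular ensembles

Let $V$ be as in Section 2.3. Choose $C_0$ such that $V\ge V_0:=2\log(1+x^2)-C_0$. Consider the ensemble (1) for any continuous potential $\tilde V\ge V_0$ that equals $V$ on $[0,1]$. We have
$$|x-u|^2\le(1+x^2)(1+u^2),\qquad\int_0^1\log|y-u|\,dy\ge\tfrac12\log(1+u^2)-C.$$
With Jensen's inequality, these give
$$p(x,\mu)\le C^N(1+x^2)^{-\beta N/2}\int_0^1p(y,\mu)\,dy\qquad(\mu\in\mathbb R^{N-1}).$$
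So there is $B\geq 1$, independent of $\tilde V$, such that $\mathbb P(\max_i|\lambda_i|>B)\to0$.

Take $\tilde V=\zeta V+(1-\zeta)V_0$, where $0\le\zeta\le1$ is smooth, compactly supported and equal to $1$ on $[-B,B]$. Then $\tilde V''$ is bounded. The ensembles with potentials $V$ and $\tilde V$ coincide when conditioned on $[-B,B]^N$, so their total variation distance tends to $0$.

For the potential $V$, the measure $L_N$ converges in probability to the equilibrium measure [1, Th. 2.6.1]. The same is therefore true for $\tilde V$, and Lemma 5.1 proves b).

The image of C$\beta$E$_N$ under $\lambda\mapsto\tan(\lambda/2)$ has density proportional to
$$|\Delta(x)|^\beta\prod_i(1+x_i^2)^{-\beta(N-1)/2-1}.$$
This is the setting of Lemma 5.1, with $V=\log(1+x^2)$ and $b_N=1+(2/\beta-1)/N$. The empirical measure of the angles converges to the uniform law, since $\mathbb E|\sum_je^{il\lambda_j}|^2$ is bounded for each fixed $l\geq1$ [18]. This proves c).

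## 6. Proofs of Theorem 2.4 and Corollary 2.5

### 6.1. Thin sets on the circle

Proposition 2.3 c) transfers Proposition 2.1 and Theorem 2.2 to the angles of C$\beta$E$_N$ in $[-\pi+\varepsilon,\pi-\varepsilon]$, with $\varrho=1/2\pi$. By rotation invariance, the statements on $\rho_2$ hold on the whole circle.

The sufficiency part of Theorem 2.2 also holds on the whole circle. Indeed, by averaging, some arc $I_N$ of length $2\varepsilon$ satisfies $N|S_N\cap I_N|\le C\varepsilon$. We may rotate it so that it is centered at $\pi$. Each of the two processes has a point in $S_N\cap I_N$ with probability $O(\varepsilon)$, and $\varepsilon$ is arbitrary.

### 6.2. Convergence of the folded processes

Fix $B>0$. Let $I_{lj}$ be the interval of length $4\pi B/(Nt)$ centered at
$$E_{lj}=(\theta_l+2\pi j)/t,\qquad 1\le l\le r,\quad j\in\mathbb Z.$$
These intervals are disjoint for $N$ large. The restriction of $\Xi_N^{\theta_l}$ to $[-B,B]$ is the image of the spectrum in $\bigcup_jI_{lj}$ under the affine maps $I_{lj}\to[-B,B]$. The union $S$ of all the $I_{lj}$ satisfies
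$$N|S\cap I|\le C(|I|+1/t)\quad\text{for every interval }I.\tag{6}$$

We choose $J$ as follows.

* For C$\beta$E$_N$, take $J=[-\pi,\pi]$.
* For a $\beta$-ensemble, take an interval that contains all particles with probability tending to $1$ (Section 5.3).
* For a Wigner matrix, take $J=[-2+\varepsilon,2-\varepsilon]$. By (W1), Proposition 2.1 a) and (6), the set $S\setminus J$ contains an eigenvalue with probability at most $C\varepsilon+o(1)$.

By (6), $N|S\cap J|$ is bounded, and $\omega_N\le C(1/N+1/t)\to0$ for the set $S\cap J$. Theorem 2.2 lets us replace the spectrum in $S\cap J$ by a Poisson process. Its images are $r$ independent Poisson processes on $[-B,B]$, with intensities
$$u\longmapsto\frac{2\pi}t\sum_{j\in\mathbb Z}(\varrho\mathbf 1_J)\Big(\frac{\theta_l+2\pi j+2\pi u/N}t\Big).$$
These Riemann sums converge uniformly to $\int_J\varrho$. This integral equals $1$ in the first two cases, and tends to $1$ as $\varepsilon\to0$ in the third. Statement a) follows.

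### 6.3. Spacings

For $0<u<N$, we have
$$\frac1N\sum_i(g_i-u)_+=\int_0^{2\pi}\mathbf 1\{\Xi_N^\theta([0,u])=0\}\,\frac{d\theta}{2\pi}.$$
By a) with $r=1,2$ and dominated convergence, the first two moments of this variable tend to $e^{-u}$ and $e^{-2u}$. It thus converges in probability to $e^{-u}$. The left side is convex in $u$, so its right derivative converges too. This is b).

### 6.4. The converse

Suppose that $t(N)=m$ along a subsequence. Then $Z=\Xi_N^\theta([0,\delta])$ counts the angles in $m$ equally spaced arcs of length $2\pi\delta/(Nm)$.

Apply Proposition 2.1 b) to pairs of points in different arcs, and a) to pairs in the same arc. This gives
$$\limsup_{N\to\infty}\mathbb E\,Z(Z-1)\le\delta^2\,(1-1/m+C\delta^\beta).$$
If $Z$ converged to a Poisson variable of mean $\delta$, Fatou's lemma would give $\liminf\mathbb E\,Z(Z-1)\ge\delta^2$. This is impossible for small $\delta$.

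### 6.5. Tensor products

Fix $B>0$. The points of the process in $[-B,B]$ come from the angles $\lambda_i$ lying in the arcs $I_j$ of length $4\pi B/(NM)$ centered at $-\varphi_j$.

Call $j$ *bad* if $I_j$ meets another of these arcs. The two-point function of the second ensemble is bounded, so the expected number of bad indices is $O(M/N)$. Given $\varphi$, each arc contains $2B/M$ of the $\lambda_i$ on average. The bad indices therefore contribute a point with probability $O(1/N)$.

Let $S_N$ be the union of the other arcs, so that $N|S_N|\le4\pi B$. The empirical measure of the $\varphi_j$ tends to the uniform law. Hence, in probability, every arc of length $1/N$ meets only $o(M)$ of the $I_j$, and $\omega_N\to0$.

Pass to a subsequence along which $\omega_N$ and the proportion of bad indices tend to $0$ almost surely. Apply Theorem 2.2 conditionally on $\varphi$. The resulting Poisson intensity on $[-B,B]$ is the proportion of indices that are not bad, and it tends to $1$.

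## 7. Case where the entries have no density

We prove Theorem 2.6 by the replacement method of Tao and Vu [22], in the Green function form of Erdős, Yau and Yin [12]. By Section 6.3, only a) needs a proof.

### 7.1. Regularization

Let $\alpha=N^{-3/4}$. Define $\tilde H$ by replacing each coordinate $\xi$ of $H$ by $\sqrt{1-\alpha}\,\xi+\sqrt\alpha\,\xi'$, where $\xi'$ is an independent centered Gaussian variable of the same variance.

The new density $e^{-U}$ is a mixture of Gaussian densities with a common variance, so $U''\le C/\alpha$. Thus $\tilde H$ is smooth, and Theorem 2.4 applies to it. The first two moments of the coordinates are unchanged. The third and fourth change by $O(\alpha)$.

Let $f_1,\dots,f_r\ge0$ be Lipschitz functions with compact support. Put $w=2\pi/(Nt)$ and
$$f(x)=\sum_{l,j\,:\,|E_{lj}|\le3}f_l\big((x-E_{lj})/w\big).$$
This sum has $O(t)$ terms, and $N\|f\|_1=O(1)$. By (W1), $\sum_l\int f_l\,d\Xi_N^{\theta_l}=\operatorname{Tr}f(H)$ w.o.p. So it suffices to show that
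$$\mathbb E\,e^{-\operatorname{Tr}f(H)}-\mathbb E\,e^{-\operatorname{Tr}f(\tilde H)}\longrightarrow0.$$

Set $\sigma=1/100$, $\eta=N^{-1-\sigma}$ and $\delta=\eta/w\le tN^{-\sigma}$. Since $f_l$ is Lipschitz with compact support, $|f_l*\kappa_\delta-f_l|\le C\sqrt\delta\,\kappa_1$. Also, $y\mapsto y\,\Im s(E+iy)$ is nondecreasing. Applying (W1) at height $N^{-1+\sigma/8}$, we get, w.o.p.,
$$|\operatorname{Tr}(f*\kappa_\eta-f)(H)|\le C\sqrt\delta\sum_{l,j}Nw\,\Im s(E_{lj}+iw)\le Ct^{3/2}N^{-3\sigma/8}.$$
This tends to $0$ because $t\le N^{\sigma/5}$. The same bound holds for $\tilde H$. It remains to compare the expectations, for the two matrices, of
$$F(H)=e^{-\operatorname{Tr}(f*\kappa_\eta)(H)}=\exp\Big(-\frac N\pi\int f(x)\,\Im s(x+i\eta)\,dx\Big)\in[0,1].$$

### 7.2. Comparison

Replace the $O(N^2)$ coordinates one at a time. Every intermediate matrix is a Wigner matrix, and (W1) holds uniformly for them.

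At a given step, view the matrix as a function $H(u)=H(0)+uN^{-1/2}B$ of the coordinate being replaced. Here $B$ has at most two nonzero entries, each of modulus at most $1$. Let $G$ be the resolvent of $H(u)$, and set
$$\Gamma(u)=\max\Big(1,\ \sup_x\max_{j,l}|G_{jl}(x+i\eta)|\Big).$$

The Ward identity gives $|\partial_yG_{jl}(x+iy)|\le y^{-1}\max_m|G_{mm}(x+iy)|$. As in [4], we integrate this inequality from $y=N^{-1+\sigma}$ down to $y=\eta$. At the actual value $\xi$ of the coordinate, we obtain $\Gamma(\xi)\le2N^{2\sigma}$ w.o.p.

Moreover, $|\xi|\le N^{1/4}$ w.o.p. The resolvent identity then shows that the event
$$\Omega=\big\{\Gamma(u)\le4N^{2\sigma}\text{ for all }|u|\le N^{1/4}\big\}$$
holds w.o.p. This event depends only on the other coordinates.

We have $\partial_u^ms=(-1)^mm!\,N^{-1-m/2}\operatorname{Tr}G(BG)^m$, whose modulus is at most $C_mN^{-m/2}\Gamma(u)^{m+1}$. Therefore, on $\Omega$,
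$$|\partial_u^mF(H(u))|\le CN^{20\sigma-m/2}\qquad(1\le m\le5,\ |u|\le N^{1/4}).$$

Expand $F(H(u))$ to order four at $u=0$, and take expectations under the two laws of the coordinate. The complement of $\Omega$ and the values $|u|>N^{1/4}$ contribute $O(N^{-D})$ for every $D$. The terms of order at most two cancel. One replacement thus changes $\mathbb EF$ by at most
$$CN^{20\sigma}\big(\alpha N^{-3/2}+N^{-5/2}\big)\le CN^{-2-1/20}.$$
Summing over the coordinates completes the proof.

## 8. Appendix: Poisson limit in total variation

The following is a total variation version of the criterion in the appendix of [5].

**Proposition 8.1.** *Let $\xi_N$ be a point process on $S_N\subset\mathbb R$ with at most $N$ points and correlation functions $R_k^N$. Let $f_N\ge0$ satisfy $\int_{S_N}f_N\le\Lambda$. Suppose that for every $k$,*
$$\|R_k^N-f_N^{\otimes k}\|_{L^1(S_N^k)}\longrightarrow0.$$
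*Then the total variation distance between $\xi_N$ and the Poisson process with intensity $f_N$ tends to $0$.*

*Proof.* Let $j_k$ be the Janossy densities of $\xi_N$, and let $\pi_k=e^{-\int f_N}f_N^{\otimes k}$ be those of the Poisson process. For every $q\geq1$, the Bonferroni inequalities give
$$j_k(x)\ge\sum_{l=0}^{2q-1}\frac{(-1)^l}{l!}\int_{S_N^l}R^N_{k+l}(x,y)\,dy.$$
Compare this with the Taylor expansion of $e^{-\int f_N}$. We get
$$\limsup_{N\to\infty}\int(\pi_k-j_k)_+\le\frac{\Lambda^{k+2q}}{(2q)!}.$$
Since $q$ is arbitrary, this upper limit is $0$.

The total variation distance equals $\sum_{k\ge0}\frac1{k!}\int(\pi_k-j_k)_+$, and the $k$-th term is at most $\Lambda^k/k!$. Dominated convergence concludes. ∎
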